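\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\rank}{rank}

\title{Every 4-edge-connected Eulerian graph\\ plus a random matching has a 3-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's 3-flow conjecture reduces to the graphs formed by adding a perfect matching to a 4-regular graph. We show that if the 4-regular graph is 4-edge-connected, and otherwise arbitrary, then almost every matching produces a graph with a nowhere-zero 3-flow. More generally, the same holds for any 4-edge-connected Eulerian graph and a random perfect matching of any large even set of its vertices. The connectivity assumption in this statement is best possible. The theorem of Pra{\l}at and Wormald on random 5-regular graphs follows as a special case.
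\end{abstract}

\section{Introduction}

Graphs may have loops and parallel edges unless they are called simple. A \emph{nowhere-zero $3$-flow}, or \emph{$3$-flow} for short, consists of an orientation and edge values in $\{1,2\}$ such that inflow equals outflow at each vertex. The \emph{excess} of a vertex in an orientation is its out-degree minus its in-degree, and the orientation is \emph{valid} if every excess is divisible by 3. A graph has a 3-flow exactly when it has a valid orientation (see~\cite{Se}).

Tutte's conjecture of 1972 (see~\cite{BM}) states that 4-edge-connectivity guarantees a 3-flow. Thomassen~\cite{Th} proved that 8-edge-connectivity does, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} lowered this to 6. Jafari~\cite{Ja1} recently showed that three edge-disjoint spanning trees suffice. The conjecture is known to reduce to 5-regular graphs, and the large ones satisfy none of these conditions. A 4-edge-connected 5-regular graph has a perfect matching, so the problem can be put as follows. Here a perfect matching of a set of vertices is any partition of it into pairs, and $H+M$ is obtained from $H$ by adding a new edge for each pair of $M$.

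\begin{conjecture}[Tutte]\label{conj}
Let $H$ be a $4$-regular graph and $M$ a perfect matching of $V(H)$. If $H+M$ is $4$-edge-connected, then it has an orientation with all out-degrees in $\{1,4\}$.
\end{conjecture}

Pra{\l}at and Wormald~\cite{PW} proved that a random 5-regular graph on $n$ vertices has such an orientation \emph{a.a.s.}, that is, with probability tending to 1 as $n\to\infty$ through the even integers. Their calculation takes place in the pairing model, and the graphs it covers have few short cycles and no nontrivial small cuts. We show that only the matching needs to be random.

\begin{theorem}\label{thm:regular}
For each even $n\ge6$, let $H=H_n$ be any simple $4$-regular $4$-edge-connected graph on $n$ vertices, and let $M$ be a uniformly random perfect matching of $V(H)$. Then $H+M$ a.a.s.\ has an orientation with all out-degrees in $\{1,4\}$.
\end{theorem}

Thus four fifths of the edges may be chosen in advance, and they may form linearly many triangles, copies of $K_4$, or small cuts. The theorem of~\cite{PW} follows, because a random 4-regular graph is a.a.s.\ 4-connected, and a random 5-regular graph is contiguous to the simple union of a random 4-regular graph and a random perfect matching (see~\cite{Jan,Wo}).

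Our main result removes the assumptions that $H$ is simple and regular. It also lets the random edges form an arbitrarily small part of the graph.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $H$ be a $4$-edge-connected graph with all degrees even, let $T\subseteq V(H)$ have even size $n\ge n_0$, and let $M$ be a uniformly random perfect matching of $T$. Then $H+M$ has a $3$-flow with probability at least $1-\varepsilon$.
\end{theorem}

The connectivity cannot be lowered. An Eulerian graph has even edge-connectivity, and a cycle plus a random perfect matching is a.a.s.\ a non-bipartite cubic graph, which has no 3-flow. On the other hand, the matching can be replaced by any graph with many vertices of odd degree.

\begin{corollary}
Let $H$ be as in Theorem~\ref{thm:main}, and let $G$ be any graph on $V(H)$ with at least $n_0$ vertices of odd degree. If the vertices of $G$ are permuted uniformly at random, then the edges of $H$ and $G$ together form a graph with a $3$-flow with probability at least $1-\varepsilon$.
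\end{corollary}

To see this, decompose $G$ into closed trails and trails that join its odd vertices in pairs. After the permutation, these pairs form a uniformly random matching $M$ of the set of odd vertices. A valid orientation of $H+M$ tells us how to direct each open trail.

We do not prove Conjecture~\ref{conj} itself. Our results leave out a vanishing proportion of the matchings, and also the graphs $H$ that are not 4-edge-connected.

Other work following~\cite{PW} has kept the whole graph random. Jaeger's analogue of Conjecture~\ref{conj} for $(4p+1)$-regular graphs is false for $p\ge3$~\cite{HLWZ}, but it holds a.a.s.\ for every fixed $p$. This was shown by Jafari~\cite{Ja2}, after earlier cases in~\cite{AP,DHP,GIL}. He also showed that a random 5-regular graph a.a.s.\ has circular flow number less than~3. Adding a random matching to a fixed graph goes back to Bollob\'as and Chung~\cite{BC}, and was studied for arbitrary bounded-degree graphs by Hermon, Sly and Sousi~\cite{HSS}. Mohar and \v Skrekovski~\cite{MS} obtained 3-flows by adding suitably chosen edges. Like~\cite{PW}, we use the small subgraph conditioning method of Robinson and Wormald~\cite{RW}. Since $H$ is arbitrary, there is no explicit function to maximise in the second moment. Its place is taken by an inequality, Lemma~\ref{lem:mgf}, that we derive from edge-connectivity.

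\section{Proof of Theorem~\ref{thm:regular}}

We use two classical facts, counting a one-vertex graph as 4-edge-connected. To \emph{split off} edges $xv$ and $vy$ is to replace them by an edge $xy$.
\begin{itemize}
\item[(T)] A 4-edge-connected graph has two edge-disjoint spanning trees (Nash-Williams~\cite{NW}, Tutte~\cite{Tu}).
\item[(S)] If $v$ is a loopless vertex of even degree in a 4-edge-connected graph, then its edges can be paired so that splitting off all the pairs and deleting $v$ leaves a 4-edge-connected graph (Lov\'asz~\cite[Problem 6.53]{Lo}). In particular, if $v$ has degree at least 6, then one pair can be split off with 4-edge-connectivity preserved.
\end{itemize}

Write $H=(V,E)$ and $N=n/2$. We may pass to subsequences freely, since it suffices to show that every subsequence has a further subsequence along which the theorem holds. Implied constants do not depend on $H$.

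Call an orientation $f$ of $H$ \emph{odd} if every out-degree is 1 or 3. One is obtained by following an Euler tour and switching between forward and backward edges at the first visit to each vertex. All the others arise from it by reversing an element of the cycle space. Fix a reference orientation, and write $f_e=\pm1$ according as $f$ agrees with it on $e$ or not. Half the excess of $v$ is
$$
\sigma_v=\sigma_v(f)=\frac12\sum_{e\ni v}\pm f_e\in\{1,-1\},
$$
which we call the \emph{sign} of $v$. There are $N$ vertices of each sign. Say that $f$ is \emph{compatible} with $M$ if each pair of $M$ has one vertex of each sign. In that case, directing $M$ from its positive to its negative vertices makes every out-degree 1 or 4. So our aim is to find a compatible odd orientation.

Given an odd orientation, a \emph{cluster} is a component of the subgraph induced by the vertices of one sign. Positive vertices have in-degree 1. Hence a positive cluster is either a tree, entered by exactly one edge from outside, or is unicyclic and entered by none. The same holds for negative clusters with directions reversed. Let $\kappa$ be the number of tree clusters, $U$ the number of unicyclic clusters, and $\Delta$ the number of triangles whose vertices have equal signs. Each edge directed from a negative to a positive vertex joins two tree clusters, so there are $\kappa/2$ tree clusters of each sign. Exactly $n-\kappa$ edges lie in clusters, so $n+\kappa$ edges have ends of opposite signs.

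In a uniformly random odd orientation, any two edges are independent and unbiased, because deleting them leaves $H$ connected. Thus $\E\sigma_u\sigma_v=-1/4$ for adjacent $u$ and $v$, and $\E\kappa=\frac58\cdot2n-n=n/4$. A triangle $uvw$ contributes $(1+\sigma_u\sigma_v+\sigma_v\sigma_w+\sigma_w\sigma_u)/4$ to $\Delta$, and this has mean $1/16$. There are at most $2n$ triangles, so
\begin{equation}\label{mean}
\E(7\kappa+\Delta)\le 15n/8.
\end{equation}

Long chains of 4-edge-cuts can cause long-range dependence in this random orientation. We remove it by fixing the directions of a few edges, in the spirit of the pinning arguments of~\cite{Mo}. For $F\subseteq E$, let $Z_F$ be the cycle space of $H-F$ over the two-element field. For $e\in E$, let $\alpha_e$ be the linear functional $z\mapsto z_e$ on $Z_F$, and let $A$ be the set of distinct nonzero vectors $\alpha_e$. When $F$ is empty, the complement of a spanning tree gives independent vectors, so by (T) the set $E$ splits into two independent sets. Passing to a general $F$ lowers each rank by at most $|F|$. Hence
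\begin{equation}\label{rank}
\rank\{\alpha_e:e\in B\}\ge |B|/2-|F|\qquad\text{for all }B\subseteq E.
\end{equation}

We choose $F$ so that $|F|\le4n^{1/3}$, the graph $H-F$ is connected, and
\begin{equation}\label{pairs}
\text{every vector is the sum of fewer than $n^{2/3}$ unordered pairs of distinct elements of $A$.}
\end{equation}
To do so, start with $F=\emptyset$. If some vector violates~\eqref{pairs}, write it as $\alpha_e+\alpha_{e'}$ and add $e$ and $e'$ to $F$. As $\alpha_e$ and $\alpha_{e'}$ were independent, $H-F$ stays connected. The pairs with that sum are disjoint and each of them collapses, so $|A|$ falls by at least $n^{2/3}$. This can happen at most $2n^{1/3}$ times.

Next, fix directions for the edges of $F$ so that~\eqref{mean} still holds conditionally on them, and let $\nu$ be the conditional distribution. Under $\nu$ we have $f_e=\pm\chi(\alpha_e)$ with fixed signs, where $\chi(\alpha)=(-1)^{\alpha(z)}$ and $z$ is uniform in $Z_F$. Note that $\E\chi(\alpha)=0$ for $\alpha\ne0$. Put $c_{uv}=\E_\nu\,\sigma_u\sigma_v$.

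Call an edge \emph{exceptional} if its vector is zero or is shared with at least two other edges. The rank of these edges is at most a third of their number, so by~\eqref{rank} there are at most $6|F|$ of them. If $u$ meets no exceptional edge, then $\E_\nu\sigma_u=0$, and $c_{uv}\ne0$ for at most 12 other vertices $v$.

Suppose that distinct vertices $u$ and $v$ meet no exceptional edges and $c_{uv}=\pm1$, so that $\sigma_u=\pm\sigma_v$ identically. The four vectors at $u$ sum to zero, so they are either distinct or form two equal pairs. In the second case $\sigma_u=\pm\chi(\alpha)$, where $\alpha$ belongs to two edges at $u$. Both of these edges would have to meet $v$, which is impossible in a simple graph. So $u$ and $v$ have the same four distinct vectors, and the seven or eight edges meeting them have rank at most 3. By~\eqref{rank}, at most $2|F|$ such sets of edges can be pairwise disjoint. As degrees are bounded, there are $O(|F|)$ such pairs $uv$.

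Let $V_0$ consist of the vertices in these pairs and the ends of exceptional edges, so $|V_0|=O(n^{1/3})$. Let $\Gamma$ be the graph on $V\setminus V_0$ whose edges are the pairs with $c_{uv}\ne0$. It has maximum degree at most 12, and each edge has a \emph{label} $c_{uv}\in\{\pm\frac14,\pm\frac12,\pm\frac34\}$. Passing to a subsequence, we assume that $(\gamma_c+o(1))n$ edges have label $c$, and we set
$$
\omega=1+2\sum_c\gamma_c\,c^2 .
$$

\begin{lemma}\label{lem:limit}
The following hold under $\nu$.
\begin{itemize}
\item[(a)] Let $b_v$ be bounded real weights on the vertices, and $b_{uv}$ bounded real weights on the edges of a bounded-degree graph on $V$. Then $\sum b_v\sigma_v$ and $\sum b_{uv}(\sigma_u\sigma_v-c_{uv})$ are $o(n)$ in probability.
\item[(b)] If $|a_\alpha|\le2$ for $\alpha\in A$ and $\sum a_\alpha^2\sim\omega n$, then $n^{-1/2}\sum a_\alpha\chi(\alpha)$ converges in distribution to a normal variable with mean $0$ and variance $\omega$.
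\end{itemize}
\end{lemma}

\begin{proof}
For (a), discard the terms involving $V_0$. Both sums then have mean zero, and the first has variance $O(n)$. The second is a combination of the characters $\chi(\alpha+\alpha')$, over $O(n)$ pairs of distinct $\alpha,\alpha'\in A$, with bounded coefficients. By~\eqref{pairs} its variance is $O(n^{5/3})$. Now apply Chebyshev's inequality.

For (b), discard at most $2|F|=o(\sqrt n)$ elements of $A$ so that the rest is a disjoint union of two independent sets $A_1$ and $A_2$. We claim that, for each fixed $j\ge1$, only $o(n^{j/2})$ subsets of $A_1\cup A_2$ of size $j$ have sum zero. This suffices. Indeed, expand the $r$th moment and compare it with the same moment for independent signs. Each extra term is an $r$-tuple in which the elements occurring an odd number of times form a nonempty set with sum zero. A set of size $j$ arises from $O(n^{(r-j)/2})$ tuples, so the extra terms contribute $o(1)$ after normalisation.

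A set with sum zero is determined by its intersection with either $A_1$ or $A_2$. So the claim is immediate except for sets with $k$ elements in each, where $j=2k$. Call $(x_1,\ldots,x_k)\in A_1^k$ \emph{good} if its sum is a sum of $k$ distinct elements of $A_2$. Suppose for a contradiction that there are $\Omega(n^k)$ good tuples along some subsequence.

If the good tuples have density $\delta$, then $k$ applications of the Cauchy--Schwarz inequality show that all $2^k$ coordinatewise mixtures of two independent random tuples are good with probability at least $\delta^{2^k}$. So we can fix a good tuple $x^0$ and $\Omega(n^k)$ good tuples $x$ such that, for each $i$, replacing $x_i^0$ by $x_i$ leaves $x^0$ good. For these tuples, $x_i+x_i^0$ is the sum of a set $P_i(x_i)$ of at most $2k$ elements of $A_2$.

Let $\eta>0$ be a small constant. Let $B$ consist of the $k$ elements of $A_2$ with sum $\sum x_i^0$, together with all elements that lie in $P_i(y)$ for more than $\eta n$ choices of $(i,y)$. Then $|B|\le k+4k^2/\eta$. Only $O(\eta n^k)$ of our tuples have two sets $P_i(x_i)$ meeting outside $B$, and only $O(n^{k-1})$ have some $P_i(x_i)\subseteq B$. So if $\eta$ is small enough, there remain $\Omega(n^k)$ tuples for which the $k$ sets $P_i(x_i)\setminus B$ are disjoint and nonempty. Their elements all occur in the expansion of $\sum x_i$ in $A_2$, which has $k$ terms. Hence each of these sets is a singleton.

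It follows that $\Omega(n)$ elements of $A_1$ differ from an element of $A_2$ by a vector in $x_1^0+\operatorname{span}B$. That set has bounded size, so one vector occurs $\Omega(n)$ times, contrary to~\eqref{pairs}.
\end{proof}

Let $\mathcal O$ be the set of orientations in the support of $\nu$ with $7\kappa+\Delta\le1.9n$. Both $\kappa$ and $\Delta$ are quadratic in the signs, so~\eqref{mean} and Lemma~\ref{lem:limit}(a) give $\nu(\mathcal O)\to1$. The \emph{overlap} of two odd orientations $f$ and $f'$ is
$$
R=\sum_{v\in V}\sigma_v(f)\,\sigma_v(f').
$$
The next lemma is the main estimate.

\begin{lemma}\label{lem:mgf}
Let $f'$ be any odd orientation with $7\kappa+\Delta\le1.9n$, and let $f$ have distribution $\nu$. For $\theta\ge0$ and $t=\tanh\theta$,
$$
\E\, e^{\theta R}\le(\cosh2\theta)^N\,(1+t^2)^{-n/100}\,e^{12\theta|F|}.
$$
\end{lemma}

\begin{proof}
All signs and clusters in this proof are those of $f'$. Let $C$ be the set of $n+\kappa$ edges with ends of opposite signs. For $e\in C$, put $g_e=1$ if $f$ directs $e$ from its positive to its negative end, and $g_e=-1$ otherwise. Then $R=\sum_{e\in C}g_e$. Since $e^{\theta g_e}=(1+tg_e)\cosh\theta$,
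\begin{equation}\label{phi}
\E\, e^{\theta R}\le(\cosh\theta)^{n+\kappa}(1+t)^{|F|}\,\Phi,
\qquad\text{where}\quad
\Phi=\E\prod_{e\in C\setminus F}(1+tg_e).
\end{equation}

Form $Q$ from $H$ by contracting all edges outside $C\cup F$. This graph is 4-edge-connected and has even degrees and at most $\kappa+U+|F|$ vertices. Moreover, $Q-F$ is connected. For $S\subseteq V(Q)$, let $\partial S$ be the set of edges of $Q-F$ leaving $S$. A product of distinct variables $g_e$, with $e\in C\setminus F$, has mean zero unless its edges form some $\partial S$. In that case it is a constant $\epsilon(S)=\pm1$, and $\epsilon(S)=\prod_{K\in S}\epsilon(\{K\})$. Therefore
$$
\Phi=\frac12\sum_{S\subseteq V(Q)}\epsilon(S)\,t^{|\partial S|}.
$$

Let $I$ be the set of positive tree clusters that meet no edge of $F$, so $|I|\ge\kappa/2-2|F|$. These clusters are pairwise nonadjacent vertices of $Q$. A cluster $K\in I$ with $s_K$ vertices has degree $d_K=2s_K+2$. Also $\epsilon(\{K\})=-1$. Indeed, the product of the $g_e$ over the edges at $K$ is the same for all odd orientations, and $f'$ directs exactly one of these edges into $K$.

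By (S), we can pair the edges at each vertex of $I$ so that splitting off all the pairs leaves a 4-edge-connected graph. For $J\subseteq I$, let $Q_J$ be the graph obtained by doing this only at the vertices of $J$, and deleting them. Every $Q_J$ is 4-edge-connected: a cut either separates two vertices of $Q_I$, or has one side consisting of pairwise nonadjacent vertices of degree at least 4.

The graph $Q_I-F$ has at most $|F|+1$ components. Whenever $Q_J-F$ is disconnected, some vertex of $J$ has neighbours in two of its components, because $Q-F$ is connected. Restoring that vertex reduces the number of components. So we can choose $J$ such that $Q_J-F$ is connected and $|I\setminus J|\le|F|$.

Fix $S'\subseteq V(Q_J)$, and sum over the sets $S$ with $S\setminus J=S'$. A vertex $K\in J$ with $j$ edges to $S'$ contributes the factor $t^j-t^{d_K-j}$, and
$$
|t^j-t^{d_K-j}|\le(1-t^{d_K})\,t^{\min\{j,\,d_K-j\}}.
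$$
At most $\min\{j,d_K-j\}$ of the edges created by splitting at $K$ leave $S'$. Writing $\partial'$ for cuts in $Q_J-F$, we obtain
\begin{equation}\label{split}
\Phi\le\prod_{K\in J}(1-t^{d_K})\cdot\frac12\sum_{S'\subseteq V(Q_J)}t^{|\partial'S'|}.
\end{equation}

Take two edge-disjoint spanning trees of $Q_J$. Exchanging their edges in $F$ for other edges gives spanning trees $D_1$ and $D_2$ of $Q_J-F$ that share at most $|F|$ edges. Put $w_e=\sqrt t$ on the shared edges and $w_e=t$ on the others. Then
$$
t^{|\partial'S'|}\le\prod_{e\in D_1\cap\partial'S'}w_e\prod_{e\in D_2\cap\partial'S'}w_e .
$$
Each subset of a spanning tree is its intersection with exactly one cut. So the Cauchy--Schwarz inequality gives
$$
\frac12\sum_{S'}t^{|\partial'S'|}
\le\prod_{i=1,2}\,\prod_{e\in D_i}(1+w_e^2)^{1/2}
\le(1+t^2)^{\kappa/2+U+4|F|}(1+t)^{|F|},
$$
where we used $|V(Q_J)|\le\kappa/2+U+4|F|$.

Put $y=t^2$. The factor $(\cosh\theta)^\kappa=(1-y)^{-\kappa/2}$ in~\eqref{phi} supplies one factor $(1-y)^{-1}$ for each positive tree cluster. For $K\in J$, this combines with the factor in~\eqref{split} to give $1+y+\cdots+y^{s_K}$. For the at most $3|F|$ other positive tree clusters, we use $(1-y)^{-1}\le e^{2\theta}$. Since $1+y\le1+t\le e^\theta$, we get
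\begin{equation}\label{oneside}
\E\, e^{\theta R}\le(\cosh\theta)^n\,e^{12\theta|F|}\,(1+y)^{\kappa/2+U}\prod_K(1+y+\cdots+y^{s_K}),
\end{equation}
where the product is over all positive tree clusters. By symmetry, \eqref{oneside} also holds with the product over the negative tree clusters.

For $0\le y\le1$ and $s\ge1$ we have
$$
1+y+\cdots+y^s\le(1+y)^{(3s+2)/5}.
$$
For $s=1$ this is an equality. For $s=2$, the right side minus the left is concave, zero at $y=0$, and positive at $y=1$ because $2^8>3^5$. For $s\ge3$, passing from $s-1$ to $s$ multiplies the left side by at most $1+y/3\le(1+y)^{3/5}$.

Suppose that $n'$ vertices lie in tree clusters. A unicyclic cluster is a triangle or has at least four vertices, so $10U\le3(n-n')+\Delta$. Taking the geometric mean of the two versions of~\eqref{oneside}, we can therefore bound the total exponent of $1+y$ by
$$
\frac\kappa2+U+\frac{3n'+2\kappa}{10}\le\frac{3n+7\kappa+\Delta}{10}\le N-\frac n{100}.
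$$
The lemma follows because $(1+y)\cosh^2\theta=\cosh2\theta$.
\end{proof}

Let $Y$ be the number of orientations in $\mathcal O$ that are compatible with $M$. A given odd orientation is compatible with $N!$ matchings, so
$$
\E Y=|\mathcal O|\,p,\qquad p=\frac{N!}{(n-1)!!}=2^N\Big/\binom nN .
$$
If exactly $a$ vertices are positive in both of two odd orientations, then $R=4a-n$, and $a!\,(N-a)!$ matchings are compatible with both. Hence, for independent $f$ and $f'$ with distribution $\nu$,
\begin{equation}\label{second}
\frac{\E Y^2}{(\E Y)^2}=\frac{\E\big(W\,\mathbf 1_{f,f'\in\mathcal O}\big)}{\nu(\mathcal O)^2},
\qquad\text{where}\quad
W=\binom nN\Big/\left(2^N\binom Na\right).
\end{equation}
Let $h(\rho)=\frac12\big((1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)\big)$, so that $h(\rho)\le\rho^2$, and put $L=Nh(|R|/n)$. Stirling's formula gives $W=O(e^L)$ for all $a$. It also gives $W\sim2^{-1/2}e^{R^2/(4n)}$ uniformly for $R=O(\sqrt n)$.

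We first check that the variable in the numerator of~\eqref{second} is uniformly integrable. Fix $f'\in\mathcal O$. For $n^{-1/2}\le\rho\le1-1/n$, define $\theta$ by $\tanh2\theta=\rho$. Then
$$
\theta\rho n-N\log\cosh2\theta=Nh(\rho),\qquad
\log(1+t^2)\ge\rho^2/8,\qquad
\theta|F|=O(\rho n^{1/3}\log n)=o(n\rho^2).
$$
Apply Lemma~\ref{lem:mgf} and Markov's inequality to $f'$ and to its reverse. For large $n$, this yields
$$
\Prob(|R|\ge\rho n)\le2\exp\big(-Nh(\rho)-n\rho^2/1000\big)\le2\exp\big(-1.002\,Nh(\rho)\big).
$$
Thus $\Prob(L\ge x)\le2e^{-1.002x}$ for $1\le x\le Nh(1-1/n)$. As $L\le Nh(1-1/n)+O(\log n)$, it follows that $\E\, e^{1.001L}=O(1)$ uniformly in $f'\in\mathcal O$. This gives uniform integrability.

We next find the limiting distribution of $R$. Write $\tau_v=\sigma_v(f')$. The vertices of $V_0$ contribute $o(\sqrt n)$ to $R$. Given $f'$, the remaining part has the form $\sum a_\alpha\chi(\alpha)$ with $|a_\alpha|\le2$, and its variance is
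$$
\sum a_\alpha^2=|V\setminus V_0|+2\sum_{uv\in E(\Gamma)}c_{uv}\tau_u\tau_v .
$$
By Lemma~\ref{lem:limit}(a), this is $(\omega+o(1))n$ in probability. By Lemma~\ref{lem:limit}(b), $R/\sqrt n$ therefore converges in distribution to a centred normal variable $\xi$ of variance $\omega$. Uniform integrability forces $\E\, e^{\xi^2/4}<\infty$, so $\omega<2$, and~\eqref{second} gives
\begin{equation}\label{ratio}
\frac{\E Y^2}{(\E Y)^2}\to2^{-1/2}\,\E\, e^{\xi^2/4}=\frac1{\sqrt{2-\omega}}.
\end{equation}

It remains to account for this constant by short cycles. We use the following form of small subgraph conditioning (\cite[Theorem~1]{Jan} or \cite[Theorem~4.1]{Wo}), in which $[x]_j$ denotes the falling factorial. Suppose that $Y\ge0$ and $\E Y>0$, and that $X_1,X_2,\ldots$ are asymptotically independent Poisson variables with limiting means $\lambda_i>0$. Suppose also that there are constants $\delta_i>-1$ with $\sum\lambda_i\delta_i^2<\infty$ such that
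\begin{equation}\label{joint}
\frac{\E\big(Y\prod_i[X_i]_{j_i}\big)}{\E Y}\to\prod_i\big(\lambda_i(1+\delta_i)\big)^{j_i}
\end{equation}
for every finite sequence $(j_i)$, and $\E Y^2/(\E Y)^2\le\exp(\sum\lambda_i\delta_i^2)+o(1)$. Then $Y>0$ a.a.s.

An \emph{alternating cycle} consists of $k\ge1$ vertex-disjoint edges of $\Gamma$, joined cyclically by $k$ pairs of $M$. Consider only the labels $c$ with $\gamma_c>0$. (If there are none, then $\omega=1$, and Chebyshev's inequality already completes the proof.) For a nonzero vector $\kk=(k_c)$ of non-negative integers with sum $k$, let $X_\kk$ count the alternating cycles with $k_c$ edges of each label $c$. Choosing a first edge of $\Gamma$ and a direction, each cycle gives $2k$ sequences $u_1,v_1,\ldots,u_k,v_k$ with $u_iv_i\in E(\Gamma)$ and $v_iu_{i+1}\in M$, where indices are taken modulo $k$. Any $k$ disjoint pairs lie in $M$ with probability asymptotic to $n^{-k}$, so
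$$
\E X_\kk\to\lambda_\kk=\frac1{2k}\cdot\frac{k!}{\prod_c k_c!}\prod_c(2\gamma_c)^{k_c}.
$$

Now consider a bounded collection of distinct cycles that are not all vertex-disjoint, and suppose that together they use $m$ pairs of $M$. Their edges in $\Gamma$ cover all $2m$ vertices, and two of these edges meet. So these edges form at most $m-1$ components, and there are $O(n^{m-1})$ such configurations, each of probability $O(n^{-m})$. Hence only disjoint cycles affect the limiting joint factorial moments, and the $X_\kk$ are asymptotically independent Poisson variables with means $\lambda_\kk$.

The left side of~\eqref{joint} is the expectation of $\prod[X_i]_{j_i}$ when $f$ is uniform in $\mathcal O$ and $M$ is uniform among the matchings compatible with $f$. Given $f$, the probability that $M$ contains the disjoint pairs $v_iu_{i+1}$ is now
$$
(1+o(1))\,n^{-k}\prod_{i=1}^k(1-\sigma_{v_i}\sigma_{u_{i+1}}).
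$$
By Lemma~\ref{lem:limit}(a), the averages of $\sigma_u$, $\sigma_v$ and $\sigma_u\sigma_v$ over the directed edges $(u,v)$ of $\Gamma$ with label $c$ tend in probability to $0$, $0$ and $c$. So when we expand the product and average over sequences, only the constant term and the term containing all $2k$ signs survive. The mean of $X_\kk$ is thus multiplied by $1+\delta_\kk$, where
$$
\delta_\kk=\prod_c(-c)^{k_c}>-1 .
$$
Intersecting cycles are negligible as before, and for disjoint cycles these factors multiply. The conditional moments are bounded uniformly in $f$, so~\eqref{joint} follows. Finally, by the multinomial theorem,
$$
\exp\Big(\sum_\kk\lambda_\kk\delta_\kk^2\Big)=\exp\Big(\sum_{k\ge1}\frac{(\omega-1)^k}{2k}\Big)=\frac1{\sqrt{2-\omega}}.
$$
This agrees with~\eqref{ratio}. Hence $Y>0$ a.a.s., which proves Theorem~\ref{thm:regular}.\qed

\section{Proof of Theorem~\ref{thm:main}}

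We allow a vertex to carry several ends of random edges, which we call \emph{legs}. For a graph with an even number of legs, the \emph{success probability} is the probability that pairing the legs uniformly at random produces a graph with a valid orientation. None of the following operations increases it.
\begin{itemize}
\item[(i)] \emph{Splitting off two edges, or deleting a loop or an isolated vertex without legs.} A split edge passes its direction to the two original edges.
\item[(ii)] \emph{Deleting two legs at the same vertex.} Joining their partners turns a uniform pairing into a uniform pairing of the other legs. This amounts to splitting off two random edges, or deleting a loop.
\item[(iii)] \emph{Contracting two parallel edges, keeping all legs.} Two parallel edges can transfer any residue modulo 3 between their ends. (This is the simplest case of the contraction method of~\cite{JLPT}.)
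\item[(iv)] \emph{Replacing a vertex by a graph, and sharing out its edges and legs.} A valid orientation remains valid when that graph is contracted.
\end{itemize}

Start with one leg at each vertex of $T$. Using (S) and (i), eliminate the vertices outside $T$ and reduce all other degrees to 4, while preserving 4-edge-connectivity. Then contract parallel edges and delete loops for as long as possible. While there are at least three vertices, edge multiplicities are at most 2, so each contraction keeps the graph 4-regular. We arrive at a graph with $n$ legs which is \emph{reduced}. By this we mean that every vertex has at least one leg, and the graph is either a single vertex, or simple, 4-regular and 4-edge-connected.

Give a vertex with $\ell$ legs \emph{weight} 1 if $\ell=1$, weight 0 if $\ell=2$, and weight $2\ell$ if $\ell\ge3$. Identifying two vertices does not lower the total weight, unless both have one leg, when it falls by~2. The next lemma removes vertices with two legs without loss of weight.

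\begin{lemma}\label{lem:two}
If a reduced graph has at least two vertices, one of which has exactly two legs, then there is a reduced graph with fewer vertices, no smaller total weight, and no larger success probability.
\end{lemma}

\begin{proof}
Let $w$ have two legs, and delete them. Let $a,b,c,d$ be its neighbours, and let $H'$ be the graph with $w$ deleted. Call a pairing of the neighbours \emph{admissible} if the corresponding splitting of $w$ leaves a 4-edge-connected graph.

A nonempty proper subset $S$ of $V(H')$ containing $j$ neighbours of $w$ has at least $4-\min\{j,4-j\}$ edges leaving it in $H'$. Splitting adds $\min\{j,4-j\}$ more, unless $j=2$ and the two neighbours in $S$ are paired. All cuts of the original graph are even. So an inadmissible pairing has a \emph{witness}: a set $S$ that contains one of its pairs, avoids the other, and has exactly two edges leaving it in $H'$. We draw two conclusions.

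First, at most one pairing is inadmissible. Otherwise two witnesses divide $V(H')$ into four parts, each containing one neighbour of $w$. Each part then has at least three edges leaving it, but the total of these four numbers is at most $2(2+2)=8$.

Second, if $ab$ and $ac$ are edges, then $\{ad,bc\}$ is admissible. Otherwise let $S$ be a witness containing $b$ and $c$. The two edges leaving it are $ab$ and $ac$. Then only two edges of the original graph leave $S\cup\{w,a\}$, a set that avoids $d$, which is impossible.

If some admissible pairing contains no edge of the graph, split $w$ accordingly, and we are done. Otherwise two pairings each contain an edge, and we may call these edges $ab$ and $ac$. Then $\{ad,bc\}$ is admissible and also contains an edge. So the neighbours of $w$ span a triangle, or else they span exactly a star with three edges.

If $abc$ is a triangle, split $w$ by $\{ad,bc\}$. Contract the parallel edges $bc$, and then the parallel edges joining the new vertex to $a$. The resulting vertex has at least three legs, so no weight has been lost. Any remaining parallel edges meet this vertex, and we contract them until the graph is reduced.

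Suppose now that the neighbours span a star with centre $a$. All three pairings are then admissible. If one of $a,b,c,d$ has at least two legs, we may assume it is $a$ or $d$. Split by $\{ad,bc\}$ and contract the parallel edges $ad$. This again gives a vertex with at least three legs, and we finish as before.

In the remaining case, $a,b,c,d$ have one leg each. We claim that contracting $\{w,a,b,c,d\}$ does not increase the success probability. Take a valid orientation of the contracted graph with its legs paired. Let $\beta_x$ be the excess modulo 3 that it gives to $x\in\{a,b,c,d\}$. These four residues sum to zero, and $\beta_a\ne0$ because the leg of $a$ is its only outside edge.

Write $\{b,c,d\}=\{x,y,z\}$. Splitting $w$ by $\{ax,yz\}$ and contracting the parallel edges $ax$ leaves a triangle with residues $\beta_a+\beta_x$, $\beta_y$ and $\beta_z$. A triangle can be oriented to cancel three residues of sum zero unless they are all equal and nonzero. Failure for all three choices of $x$ would give $\beta_b=\beta_c=\beta_d$ and $\beta_a=0$. So the orientation extends, as claimed.

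The contraction raises the total weight by 4 and creates a vertex of degree 6. Split off one pair of its edges using (S), and then contract parallel edges. At most one of these contractions joins two vertices with one leg each, since such parallel edges can arise only from the edge just created. So the total weight does not fall below its original value.
\end{proof}

By Theorem~\ref{thm:regular}, there is an $n_1\ge5$ such that every simple 4-regular 4-edge-connected graph of even order at least $n_1$, with one leg per vertex, has success probability at least $1-\varepsilon$. There are two cases, according to the total weight of the reduced graph obtained from $H$.

\medskip
\noindent{\em Case 1. The total weight is at least $6n_1$.}
\smallskip

Apply Lemma~\ref{lem:two} until no vertex has exactly two legs. If a single vertex with $\ell$ legs remains, replace it by the square of an $\ell$-cycle, with one leg per vertex. Otherwise, delete two legs from each vertex that has three. Replace each vertex with $\ell\ge4$ legs by the square of an $(\ell+1)$-cycle minus a vertex. Give each new vertex one leg, and attach the four old edges to the four new vertices of degree 3.

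These substitutions preserve 4-edge-connectivity. Indeed, a cut that divides both the inserted graph and the rest has at least two edges in each, and any other cut is a cut of the old graph or of the square of the cycle. We obtain a simple 4-regular 4-edge-connected graph with one leg per vertex. Its order is at least a sixth of the total weight, so the success probability is at least $1-\varepsilon$.

\medskip
\noindent{\em Case 2. The total weight is less than $6n_1$.}
\smallskip

Here $n_1$ is fixed and $n$ may be taken large. All but $O(1)$ vertices have two legs. Call these vertices \emph{ordinary}, and let $b=n/2-O(1)$ be their number. Delete pairs of legs from the other vertices until each has at most one, and call the vertices with one leg \emph{terminals}. Follow an Euler tour and switch direction at the first visit to each terminal. This orients the graph with excess $2$ at half of the terminals, $-2$ at the other half, and $0$ elsewhere.

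The random edges form disjoint cycles and paths. The paths join the terminals in pairs, and all their inner vertices are ordinary. We claim that a.a.s., for every ordered pair of distinct paths, some oriented edge goes from an inner vertex of the first to an inner vertex of the second.

To see this, expose the first $m=\lceil b^{2/3}\rceil$ steps from each terminal. The probability that any path is completed during this process is $O(m/b)=o(1)$. If none is, the exposed vertices form uniformly random disjoint $m$-sets of ordinary vertices. The ordinary vertices span a matching of $\Omega(b)$ oriented edges. For any two of the random sets, the number of these edges going from the first to the second has mean $\Omega(b^{1/3})$ and variance of smaller order than the square of its mean. There are $O(1)$ pairs of sets, so Chebyshev's inequality proves the claim.

Now direct each random cycle cyclically. If a path has ends of excess $2$ and $-2$, direct it from the former to the latter. The other paths can be arranged in pairs $(P,P')$, where both ends of $P$ have excess $2$ and both ends of $P'$ have excess $-2$. For each such pair, choose an edge directed from an inner vertex $w'$ of $P'$ to an inner vertex $w$ of $P$. Reverse this edge, direct $P$ from both ends towards $w$, and direct $P'$ from $w'$ towards both ends. Every terminal now has excess $\pm3$, and every other vertex has excess 0. So the success probability tends to 1 as $n\to\infty$, uniformly over the graphs in this case. This completes the proof of Theorem~\ref{thm:main}.\qed

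\end{document}
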